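\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\x}{\mathbf{x}}

\title{Thermal state with quadratic interaction:\\ a proof by energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the thermal state of Fredenhagen and Lindner for a real Klein--Gordon field of mass $m>0$ with interaction $\frac12\lambda m_0^2\phi^2$.
Drago proved that its adiabatic limit is the thermal state of the free field with squared mass $m^2+\lambda m_0^2$.
We give a short proof of this theorem.
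At fixed momentum the perturbative expansion is a geometric series of $2\times2$ matrices, and the energy balance of a harmonic oscillator identifies its sum.
The computation is exact for every switching function, so that no adiabatic theorem is needed, and it covers Wick polynomials.
\end{abstract}

\section{Introduction}

Perturbative algebraic quantum field theory (pAQFT) builds an interacting theory in two steps.
First the observables are constructed, as formal power series with coefficients in the algebra of the free field \cite{BDF09}.
Then one looks for states on them.
For thermal equilibrium the second step is due to Fredenhagen and Lindner \cite{FL14}, who adapted Araki's perturbation theory of KMS states \cite{Ar73}.
They switch the interaction on with a smooth function $\chi$ of time, and correct the free thermal state by a series of imaginary-time insertions of an interaction Hamiltonian $K$.

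A quadratic interaction only shifts the mass, so in this case the construction can be tested against an exact answer.
The test was carried out by Drago \cite[Theorem 3]{Dr19}: when the switching becomes infinitely slow, the series sums to the thermal state with the shifted mass.
His proof takes the limit term by term and has three ingredients.
The first is an adiabatic theorem for the free state transported by the classical M\o ller operator \cite{DD16,DG17}.
The second is a WKB analysis of the modes, which gives the limit of each vertex.
The third is a classification of the graphs by the descents of a permutation, which is matched with an expansion of the derivatives of the Bose factor in Eulerian numbers.

In this paper we sum the series first, and none of these ingredients is needed.
At fixed momentum, let $E$ and $E_\lambda$ be the $2\times2$ matrices of the free and of the perturbed energy.
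Let $J$ be the symplectic matrix, $B$ the matrix of $K$, and $r$ the matrix which takes free Cauchy data to interacting ones.
The free propagator at Matsubara frequency $\nu$ is $(E+\nu J)^{-1}$, and the insertions of $K$ turn it into $(E+\nu J+B)^{-1}$.
Now $K$ is the work done on the field during the switching, and the evolution is symplectic. Therefore
\[
E+\nu J+B=r^\T(E_\lambda+\nu J)\,r\,.
\]
Inverting this identity shows that the interacting field has the propagator $(E_\lambda+\nu J)^{-1}$, which is the theorem.

Several of the ideas involved have appeared before.
The reduction to classical fields and to chains of propagators is that of \cite{Dr19}.
Summing mass insertions as a geometric series is standard in the imaginary-time formalism \cite{Ma55,LB96}, and Gelis \cite{Ge96} showed that the vertical part of the time contour is what corrects the mass in the Bose factor.
Matsubara frequencies were brought into the Fredenhagen--Lindner series, for general interactions, in \cite{BDP20}.
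The closest precedent of the identity above is in the work of Brunetti, Fredenhagen and Pinamonti \cite[Section 2]{BFP25} on Dirac fields in a potential of compact spatial support.
There the one-particle M\o ller operator conjugates the perturbed Hamiltonian to the free one plus $K$.
Pistolesi \cite{Pi26} sums the Dyson series of the relative entropy for bosonic quasi-free states under Hilbert--Schmidt conditions, with an application to a localized change of mass.
Our contribution is to combine the energy balance with the geometric series into a direct proof of Drago's theorem.

It is known that the Fredenhagen--Lindner state does not depend on $\chi$ \cite{DHP17}, and that perturbative thermal correlation functions obey a uniqueness theorem \cite{St95}.
We use neither result, nor the KMS property of the interacting state.
We import only the two facts which give the theorem its meaning, and from which \cite{Dr19} also starts: the identification \eqref{eq:PPA} of the interacting observables, and the series \eqref{eq:FL} for the state.

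Section \ref{sec:pAQFT} recalls these facts.
The theorem is stated in Section \ref{sec:main} and, after the preparations of Section \ref{sec:prelim}, it is proved in Section \ref{sec:proof}.

\section{A short account of pAQFT}\label{sec:pAQFT}

\subsection{Free theory}

Let $M$ be Minkowski spacetime, with points $x=(t,\x)$, and let $P=\partial_t^2-\Delta+m^2$ with $m>0$.
For $f\in C_{\mathrm c}^\infty(M)$ put $F_f(\phi)=\int_Mf\phi$ and $\widehat f(p,k)=(2\pi)^{-3/2}\int_M f(t,\x)e^{-ipt+ik\cdot\x}$.
The thermal two-point function at inverse temperature $\beta>0$ is
\begin{equation}\label{eq:free}
\omega_\beta(f,g)=\int_{\mathbb R^3}\frac{\dd k}{2\epsilon}\sum_\pm b_\pm(\beta,\epsilon)\,\widehat f(\pm\epsilon,k)\,\widehat g(\mp\epsilon,-k)\,,
\end{equation}
where $\epsilon=\sqrt{|k|^2+m^2}$, $b_+=(1-e^{-\beta\epsilon})^{-1}$ and $b_-=e^{-\beta\epsilon}b_+$.

The free algebra $\mathcal A$ consists of the polynomial microcausal functionals of $\phi\in C^\infty(M)$ \cite{BDF09}.
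Their functional derivatives $A^{(n)}[\phi]$ are compactly supported symmetric distributions, and the product is
\begin{equation}\label{eq:star}
A\star A'=\sum_{n\ge0}\frac1{n!}\big\langle\omega_\beta^{\otimes n},A^{(n)}\otimes A'^{(n)}\big\rangle\,.
\end{equation}
The free thermal state is $\Omega_\beta(A)=A(0)$.
More generally, for $d$ smooth and symmetric, the quasi-free state with two-point function $\omega_\beta+d$ is given on the whole of $\mathcal A$ by
\begin{equation}\label{eq:quasifree}
A\mapsto\sum_{q\ge0}\frac1{2^qq!}\big\langle A^{(2q)}[0],d^{\otimes q}\big\rangle\,.
\end{equation}

\subsection{Interacting theory}

\subsubsection{Quantum M\o ller operator}

The interaction is $\lambda Q\{h\chi\}$, where $\lambda$ is a formal parameter and
\[
Q\{h\chi\}(\phi)=\frac{m_0^2}2\int_M h(\x)\chi(t)\,\phi^2\,.
\]
Here $h$ is a spatial cut-off, and the real function $\chi\in C^\infty(\mathbb R)$ vanishes at early times and equals $1$ for $t\geq0$.
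Bogoliubov's formula associates with each local functional $F$ the interacting observable
\[
\R(F)=\exp_T(-i\lambda Q)^{-1}\star\big(\exp_T(-i\lambda Q)\cdot_TF\big)\in\mathcal A[[\lambda]]\,,\qquad Q=Q\{h\chi\}\,.
\]
Only the causal past of the support of $F$ matters, so we may put $h=1$ in $\R$, and we do so.
The signs are such that the field equation has the operator $P_\chi=P+\lambda m_0^2\chi$.

Let $\mathsf r\phi$ be the solution of $P_\chi\mathsf r\phi=P\phi$ which equals $\phi$ at early times.
The classical M\o ller operator $\R^{\mathrm{cl}}(A)=A\circ\mathsf r$ is a $*$-isomorphism from the algebra of the linear theory $P_\chi$ onto that of $P$.
As in \cite{Dr19}, the time-ordered products obey the principle of perturbative agreement \cite{HW05}, \cite[Section 3]{DHP17}; see also \cite[Appendix A]{DDPR}.
This gives
\begin{equation}\label{eq:PPA}
\R=\R^{\mathrm{cl}}\circ\gamma\,,
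\end{equation}
where $\gamma$ sends each locally covariant Wick polynomial of $P$ to the corresponding one of $P_\chi$.
In particular $\gamma$ fixes linear functionals, and changes quadratic ones by a constant.

As in \cite{Dr19}, the \emph{interacting algebra} is generated by the $\R(F)$ with $F$ supported in $M_+=\{t\ge0\}$.
Since $\chi=1$ there, \eqref{eq:PPA} identifies its generators with the Wick polynomials of the Klein--Gordon field of squared mass $m^2+\lambda m_0^2$.
States belonging to different $\chi$ are compared through this identification.

\subsubsection{Interacting thermal states}

For compactly supported $h$ the state of \cite{FL14} is $\Omega_\beta(A\star U(i\beta))/\Omega_\beta(U(i\beta))$, where $U$ is the cocycle relating the free and the interacting time evolution.
For $m>0$ its van Hove limit $h\to1$ exists at each order in $\lambda$, and is obtained by putting $h=1$ in its expansion \cite[Sections 4.2 and 5.2]{FL14}; see also \cite[Section 5]{DHP17}.
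Explicitly, for $A\in\mathcal A[[\lambda]]$,
\begin{equation}\label{eq:FL}
\begin{gathered}
\Omega_{\beta,\lambda Q\{\chi\}}(A)=\Omega_\beta(A)+\sum_{n\ge1}(-1)^n\int_{0<u_1<\dots<u_n<\beta}\dd u\;
\Omega_\beta^{\mathrm c}\big[A\otimes K_{iu_1}\otimes\dots\otimes K_{iu_n}\big]\,,\\
K=\frac{\lambda m_0^2}2\int_{\mathbb R^3}\dd\x\int_{\mathbb R}\dd t\;\dot\chi(t)\,\R\big(\phi^2(t,\x)\big)\,.
\end{gathered}
\end{equation}
Here $\Omega_\beta^{\mathrm c}$ denotes the connected functions of $\Omega_\beta$, and the subscript $iu$ denotes free time translation continued to imaginary time.
The $\x$-integral of each $K$ is taken outside $\Omega^{\mathrm c}_\beta$, where it converges absolutely.
Since $K=O(\lambda)$, only finitely many $n$ contribute to a given order.

\section{Main result}\label{sec:main}

Fix a real $\chi\in C^\infty(\mathbb R)$ with support in $(-1,+\infty)$ and with $\chi(t)=1$ for $t\ge0$.
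Put $\chi_\mu(t)=\chi(t/\mu)$ for $\mu>0$. The adiabatic limit is the limit $\mu\to+\infty$.
We write
\[
\Omega_\mu=\Omega_{\beta,\lambda Q\{\chi_\mu\}}\,,\qquad
\omega_\mu(f,g)=\Omega_\mu\big(\R(F_f)\star\R(F_g)\big)\,,
\]
where $\R$ is built with $\chi_\mu$.

\begin{theorem}\label{thm:main}
As $\mu\to+\infty$, the states $\Omega_\mu$ converge weakly to the quasi-free state $\Omega_\ad$ with two-point function
\begin{equation}\label{eq:ad}
\omega_\ad(f,g)=\int_{\mathbb R^3}\frac{\dd k}{2\epsilon_\lambda}\sum_\pm b_\pm(\beta,\epsilon_\lambda)\,\widehat f(\pm\epsilon_\lambda,k)\,\widehat g(\mp\epsilon_\lambda,-k)\,,
\qquad\epsilon_\lambda=\sqrt{|k|^2+m^2+\lambda m_0^2}\,.
\end{equation}
This is the KMS state of the Klein--Gordon field with squared mass $m^2+\lambda m_0^2$. More precisely:
\begin{enumerate}
\item[(i)] For every $\mu>0$ the state $\Omega_\mu$ is quasi-free.
At each order in $\lambda$ it equals $\Omega_\ad$ on the interacting algebra, Wick polynomials included.
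\item[(ii)] For all $f,g\in C^\infty_{\mathrm c}(M)$, with no condition on the supports, $\omega_\mu(f,g)\to\omega_\ad(f,g)$ at each order in $\lambda$.
\item[(iii)] The resulting power series converges to \eqref{eq:ad} for $|\lambda|m_0^2<m^2$.
Its sum continues analytically to all $\lambda$ with $m^2+\lambda m_0^2>0$, where it is still given by \eqref{eq:ad}.
\end{enumerate}
\end{theorem}

\subsection{Preliminary observations}\label{sec:prelim}

In this section $\mu$ is fixed and we write $\chi$ for $\chi_\mu$.
Identities and estimates refer to each coefficient of the power series in $\lambda$.
All matrices depend on the momentum through $|k|$ only, and this dependence is left implicit.
We say that a distribution on $M^2$ has \emph{kernel} $w(t,t')$ if it equals $(2\pi)^{-3}\int\dd k\,e^{ik\cdot(\x-\x')}w(t,t')$.

\subsubsection{Energy balance}

Put
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
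E=\begin{pmatrix}\epsilon^2&0\\0&1\end{pmatrix},\qquad
E_\lambda=\begin{pmatrix}\epsilon_\lambda^2&0\\0&1\end{pmatrix},\qquad
H(t)=E+\chi(t)(E_\lambda-E)\,,
\]
and let $r(t)$ be the real matrix defined by
\[
\dot r=JHr\,,\qquad r(t)=e^{tJE}\quad\text{for }t\le-\mu\,.
\]
Suppose that $P\phi=0$, and let $\xi(k)\in\mathbb C^2$ be the unitary spatial Fourier transform of $(\phi,\partial_t\phi)$ at $t=0$.
Then the transform of $(\mathsf r\phi,\partial_t\mathsf r\phi)$ at time $t$ is $r(t)\xi(k)$.
Hence, by \eqref{eq:PPA}, on solutions and up to a constant in its density,
\begin{equation}\label{eq:K}
K=\frac12\int_{\mathbb R^3}\dd k\;\xi(-k)^\T B\,\xi(k)\,,\qquad
B=\int_{-\mu}^0\dd t\;r^\T\dot Hr=B^\T\,.
\end{equation}
Nothing else about $K$ enters \eqref{eq:FL}, because constants drop out of connected functions and every leg of $K$ is contracted with the bisolution $\omega_\beta$.

\begin{lemma}\label{lem:energy}
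For every $\nu\in\mathbb R$ we have $E+\nu J+B=r(0)^\T(E_\lambda+\nu J)\,r(0)$.
\end{lemma}

\begin{proof}
From $\dot r=JHr$, $J^\T=-J$ and $J^2=-1$ we get
\[
\frac{\dd}{\dd t}\Big[r^\T(H+\nu J)\,r\Big]=r^\T\dot Hr\,.
\]
The same computation with $E$ in place of $H$ shows that $e^{tJE}$ preserves the form $E+\nu J$.
So the bracket equals $E+\nu J$ at $t=-\mu$. Integrate from $-\mu$ to $0$.
\end{proof}

\subsubsection{The propagator at imaginary time}

Let $v=(1,-i\epsilon)^\T$, so that $e^{tJE}v=e^{-i\epsilon t}v$.
By \eqref{eq:free}, the contraction of the free Cauchy data at time $t$ with those at time $t'$ is the matrix
\[
\frac1{2\epsilon}\Big(b_+e^{-i\epsilon(t-t')}\,v\bar v^\T+b_-e^{i\epsilon(t-t')}\,\bar vv^\T\Big)\,.
\]
At $t-t'=-is$ it becomes
\begin{equation}\label{eq:C}
C(s)=\frac{b_+}{2\epsilon}\Big(e^{-s\epsilon}\,v\bar v^\T+e^{-(\beta-s)\epsilon}\,\bar vv^\T\Big)\,,\qquad0<s<\beta\,.
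\end{equation}
We extend $C$ with period $\beta$. Then $C(-s)=C(s)^\T$.
Consequently, in the graphs of \eqref{eq:FL}, an edge run from a vertex at imaginary time $u$ to a vertex at imaginary time $u'$ carries $C(u'-u)$, whichever of $u,u'$ is larger.
The Fourier coefficients of $C$, for $\nu\in\frac{2\pi}\beta\mathbb Z$, are
\begin{equation}\label{eq:Chat}
\begin{aligned}
\widehat C(\nu)=\int_0^\beta\dd s\,e^{i\nu s}C(s)
&=\frac1{2\epsilon}\bigg(\frac{v\bar v^\T}{\epsilon-i\nu}+\frac{\bar vv^\T}{\epsilon+i\nu}\bigg)\\
&=\frac1{\epsilon^2+\nu^2}\begin{pmatrix}1&-\nu\\\nu&\epsilon^2\end{pmatrix}=(E+\nu J)^{-1}\,.
\end{aligned}
\end{equation}
Let $C_\lambda$ be defined in the same way with $\epsilon_\lambda$ in place of $\epsilon$, so that $\widehat C_\lambda(\nu)=(E_\lambda+\nu J)^{-1}$.
The kernels of $\omega_\beta$ and $\omega_\ad$ are, respectively,
\begin{equation}\label{eq:kernels}
\big[e^{tJE}\,C(0^+)\,(e^{t'JE})^\T\big]_{11}
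\qquad\text{and}\qquad
\big[e^{tJE_\lambda}\,C_\lambda(0^+)\,(e^{t'JE_\lambda})^\T\big]_{11}\,.
\end{equation}

\subsubsection{Wick expansion}

Consider the following sum of convolutions on the circle $\mathbb R/\beta\mathbb Z$:
\begin{equation}\label{eq:D}
D(s)=\sum_{n\ge1}(-1)^n\int_{[0,\beta]^n}\dd u\;C(u_1)\,B\,C(u_2-u_1)\,B\cdots B\,C(s-u_n)\,.
\end{equation}
It is continuous in $s$, because $C$ is bounded.
Reversing the chain shows that $D(0)^\T=D(0)$.

\begin{lemma}\label{lem:wick}
The distribution $d$ with kernel $[e^{tJE}D(0)(e^{t'JE})^\T]_{11}$ is smooth, and $\Omega_\mu$ is the quasi-free state \eqref{eq:quasifree} with this $d$.
\end{lemma}

\begin{proof}
Expand $A=\sum_p\frac1{p!}\langle A^{(p)}[0],\phi^{\otimes p}\rangle$.
By \eqref{eq:star}, the connected function in \eqref{eq:FL} is a sum over those pairings of the legs of $A,K_{iu_1},\dots,K_{iu_n}$ which give a connected graph with no edge from a vertex to itself.
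Each $K$ has two legs.
So the graph consists of $q$ chains which leave $A$, pass through some of the $K$'s and return to $A$, and $p=2q$.

There are $(2q)!/(2^qq!)$ ways of deciding which legs of $A$ are the ends of the same chain, and they all contribute equally.
Together with $1/p!$ this gives the coefficient in \eqref{eq:quasifree}.
Fix one of them, and number and orient the chains.
It remains to choose the numbers $n_1,\dots,n_q\ge1$ of vertices on the chains, with sum $n$; one of the $n!$ ways of placing the vertices; and the leg through which each vertex is entered.
The last choice cancels the factors $\frac12$ from \eqref{eq:K}.
The $\x$-integrals force all the edges of a chain to carry the same momentum.
Thus a chain through the times $u_{j_1},\dots,u_{j_l}$ has the value
\begin{equation}\label{eq:chain}
C(u_{j_1})\,B\,C(u_{j_2}-u_{j_1})\,B\cdots B\,C(-u_{j_l})\,,
\end{equation}
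however these times are ordered.
The sum over the $n!$ placements therefore turns the simplex in \eqref{eq:FL} into the cube $[0,\beta]^n$, on which the integral factorizes over the chains.
Summing over $n_1,\dots,n_q$ gives $d^{\otimes q}$.

To finish, we show that \eqref{eq:chain} decreases rapidly in $k$, uniformly in the times.
Then the integrals defining $d$ converge in $C^\infty(M^2)$, so that $d$ is smooth and they commute with the pairing with $A^{(2q)}[0]$.
The mechanism is similar to the one in \cite[Section 5.2]{FL14}.
Write $[r(t)v]_1=e^{-i\epsilon t}a(t)$. For $t\le0$, Duhamel's formula reads
\[
a(t)=1-\lambda m_0^2\int_0^\mu\dd s\;\frac{\sin\epsilon s}\epsilon\,e^{i\epsilon s}\,(\chi a)(t-s)\,.
\]
By induction on the order in $\lambda$, each $t$-derivative of $a$ is bounded on $t\le0$, uniformly in $k$.
Hence $\bar v^\T Bv=v^\T B\bar v=\lambda m_0^2\int\dot\chi\,|a|^2\,\dd t$ is bounded.
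Repeated integration by parts shows that
\[
v^\T Bv=\lambda m_0^2\int\dd t\;e^{-2i\epsilon t}\,\dot\chi\,a^2
\]
decreases rapidly, and so does its conjugate $\bar v^\T B\bar v$.

Now insert \eqref{eq:C} into \eqref{eq:chain}, calling $s_0,\dots,s_l\in(0,\beta)$ the arguments of $C$ reduced modulo $\beta$.
A term in which both $v\bar v^\T$ and $\bar vv^\T$ occur contains a factor $v^\T Bv$ or $\bar v^\T B\bar v$.
The other two terms contain $e^{-\epsilon\sum s_j}$ or $e^{-\epsilon\sum(\beta-s_j)}$.
Both sums are positive multiples of $\beta$, because the arguments in \eqref{eq:chain} add up to zero, so these exponentials are at most $e^{-\beta\epsilon}$.
In every term the remaining factors are polynomially bounded in $k$, uniformly in the times.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Fourier coefficients turn the convolutions in \eqref{eq:D} into products.
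By \eqref{eq:Chat} and Lemma \ref{lem:energy},
\begin{equation}\label{eq:sum}
\widehat C+\widehat D=\sum_{n\ge0}(-1)^n\,\widehat C\,(B\widehat C)^n=(E+\nu J+B)^{-1}=r(0)^{-1}\,\widehat C_\lambda\,\big(r(0)^{-1}\big)^\T\,.
\end{equation}
Two functions which are bounded and continuous on $(0,\beta)$ and have the same Fourier coefficients are equal.
Letting $s\downarrow0$, we obtain
\[
C(0^+)+D(0)=r(0)^{-1}\,C_\lambda(0^+)\,\big(r(0)^{-1}\big)^\T\,.
\]
By Lemma \ref{lem:wick}, $\Omega_\mu$ is quasi-free with two-point function $\omega_\beta+d$.
Since $\mathsf r$ is linear, $\Omega_\mu\circ\R^{\mathrm{cl}}$ is quasi-free too.
Its two-point function is $\omega_\mu$, whose kernel is obtained from that of $\omega_\beta+d$ on replacing $e^{tJE}$ by $r(t)$.
This kernel is therefore
\begin{equation}\label{eq:exact}
\big[\rho(t)\,C_\lambda(0^+)\,\rho(t')^\T\big]_{11}\,,\qquad\rho(t)=r(t)\,r(0)^{-1}\,.
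\end{equation}

(i) We have $\dot\rho=JH\rho$ and $\rho(0)=1$, so $\rho(t)=e^{tJE_\lambda}$ for $t\ge0$.
Comparison with \eqref{eq:kernels} gives $\omega_\mu=\omega_\ad$ on $M_+\times M_+$.
On the Wick polynomials supported in a region, and on their products, a quasi-free state is determined by its two-point function in that region.
By \eqref{eq:PPA}, $\Omega_\mu=\Omega_\ad$ on the interacting algebra.
In particular the weak limit exists and is $\Omega_\ad$.

(ii) For every $t\in\mathbb R$,
\[
\rho(t)=e^{tJE_\lambda}+\int_0^t\dd s\;\big(\chi_\mu(s)-1\big)\,e^{(t-s)JE_\lambda}J(E_\lambda-E)\,\rho(s)\,.
\]
Iterate this equation.
For $|t|\le t_0$, each coefficient of $\rho(t)-e^{tJE_\lambda}$ is bounded by $\sup_{|s|\le t_0}|\chi_\mu(s)-1|$ times a polynomial in $|k|$ which does not depend on $\mu$.
The supremum tends to $|\chi(0)-1|=0$, and the spatial Fourier transforms of $f$ and $g$ decrease rapidly.
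So \eqref{eq:exact} gives $\omega_\mu(f,g)\to\omega_\ad(f,g)$.

(iii) Let $\lambda m_0^2$ range over a compact subset of $\mathbb C\setminus(-\infty,-m^2]$.
Then $\epsilon_\lambda$ is holomorphic in $\lambda$, its real part is bounded below by a positive constant, and its imaginary part is bounded, all uniformly in $k$.
Hence the integrand of \eqref{eq:ad} is holomorphic in $\lambda$ and uniformly rapidly decreasing in $k$.
So $\omega_\ad(f,g)$ is holomorphic on this cut plane, and the formal series found above is its Taylor series at $0$.
The cut plane contains the disc $|\lambda|m_0^2<m^2$ and the half-line $m^2+\lambda m_0^2>0$.
\end{proof}

\begin{remark}
In \cite{Dr19} the series for the two-point function is ordered by the number $n$ of insertions of $K$, with $r(t)$ evaluated exactly at a real value of $\lambda$.
For small $\lambda$ our computation applies to this ordering as well.
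Assume that $m^2+\lambda m_0^2\chi>0$ everywhere, and put
\[
c=\int\dd t\;\frac{|\lambda m_0^2\dot\chi|}{m^2+\lambda m_0^2\chi}\,,
\]
which does not change when $\chi$ is replaced by $\chi_\mu$.
Gr\"onwall's inequality for $r^\T Hr$ gives $e^{-c}E\le E+B\le e^cE$, and hence $\|E^{-1/2}BE^{-1/2}\|\le e^c-1$.
Also $E^{1/2}\widehat CE^{1/2}=(1+\nu J/\epsilon)^{-1}$ has norm $(1+\nu^2/\epsilon^2)^{-1/2}$.
For $n\ge1$ the $n$-th term of \eqref{eq:sum}, multiplied by $E^{1/2}$ on both sides, is thus bounded by $(e^c-1)^n(1+\nu^2/\epsilon^2)^{-1}$.
If $c<\log2$, the sums over $n$ and $\nu$ converge absolutely, uniformly in $\mu$ and with polynomial bounds in $k$, and the result is again \eqref{eq:exact}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar73}
H.~Araki,
\emph{Relative Hamiltonian for faithful normal states of a von Neumann algebra},
Publ. Res. Inst. Math. Sci. \textbf{9} (1973) 165.

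\bibitem{BDP20}
J.~Braga de G\'oes Vasconcellos, N.~Drago, N.~Pinamonti,
\emph{Equilibrium states in thermal field theory and in algebraic quantum field theory},
Ann. Henri Poincar\'e \textbf{21} (2020) 1, arXiv:1906.04098.

\bibitem{BDF09}
R.~Brunetti, M.~D\"utsch, K.~Fredenhagen,
\emph{Perturbative algebraic quantum field theory and the renormalization groups},
Adv. Theor. Math. Phys. \textbf{13} (2009) 1541.

\bibitem{BFP25}
R.~Brunetti, K.~Fredenhagen, N.~Pinamonti,
\emph{Thermodynamical aspects of fermions in external electromagnetic fields},
arXiv:2505.22413.

\bibitem{DDPR}
E.~D'Angelo, N.~Drago, N.~Pinamonti, K.~Rejzner,
\emph{An algebraic QFT approach to the Wetterich equation on Lorentzian manifolds},
Ann. Henri Poincar\'e \textbf{25} (2024), arXiv:2202.07580.

\bibitem{DD16}
C.~Dappiaggi, N.~Drago,
\emph{Constructing Hadamard states via an extended M\o ller operator},
Lett. Math. Phys. \textbf{106} (2016) 1587.

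\bibitem{Dr19}
N.~Drago,
\emph{Thermal state with quadratic interaction},
Ann. Henri Poincar\'e \textbf{20} (2019) 905, arXiv:1711.01072.

\bibitem{DG17}
N.~Drago, C.~G\'erard,
\emph{On the adiabatic limit of Hadamard states},
Lett. Math. Phys. \textbf{107} (2017) 1409.

\bibitem{DHP17}
N.~Drago, T.-P.~Hack, N.~Pinamonti,
\emph{The generalised principle of perturbative agreement and the thermal mass},
Ann. Henri Poincar\'e \textbf{18} (2017) 807, arXiv:1502.02705.

\bibitem{FL14}
K.~Fredenhagen, F.~Lindner,
\emph{Construction of KMS states in perturbative QFT and renormalized Hamiltonian dynamics},
Commun. Math. Phys. \textbf{332} (2014) 895, arXiv:1306.6519.

\bibitem{Ge96}
F.~Gelis,
\emph{The effect of the vertical part of the path on the real time Feynman rules in finite temperature field theory},
Z. Phys. C \textbf{70} (1996) 321, arXiv:hep-ph/9412347.

\bibitem{HW05}
S.~Hollands, R.~M.~Wald,
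\emph{Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes},
Rev. Math. Phys. \textbf{17} (2005) 227.

\bibitem{LB96}
M.~Le Bellac,
\emph{Thermal Field Theory},
Cambridge University Press (1996).

\bibitem{Ma55}
T.~Matsubara,
\emph{A new approach to quantum-statistical mechanics},
Prog. Theor. Phys. \textbf{14} (1955) 351.

\bibitem{Pi26}
A.~Pistolesi,
\emph{Relative entropy for quasi-free bosonic states},
arXiv:2612.27574.

\bibitem{St95}
O.~Steinmann,
\emph{Perturbative quantum field theory at positive temperatures: an axiomatic approach},
Commun. Math. Phys. \textbf{170} (1995) 405, arXiv:hep-th/9405135.

\end{thebibliography}

\end{document}
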